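\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gin}{G_{\rm in}}
\newcommand{\Gfr}{G_{\rm free}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{The Mean-Field Limit without Cutoff for the Relativistic\\
Vlasov--Maxwell System with Planar Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the relativistic Vlasov--Maxwell system with planar symmetry,
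which includes the one and one-half dimensional system, from $N$ charged
sheets coupled to Maxwell's equations. The sheets have no thickness, they
feel their own radiation, and there is no noise. The result holds for large
compactly supported data, for any number of species, and on every bounded
time interval. It follows from a Lipschitz stability estimate for
measure-valued solutions around any solution with bounded spatial density.
For independent initial data, all trajectories and the electromagnetic field
converge uniformly at the optimal rate $N^{-1/2}$. We also prove a functional
central limit theorem for the field. The $N$-sheet dynamics need not be
unique, and the limit theorems hold for all of its solutions.
\end{abstract}

\section{Introduction}
For plasmas that vary in a single direction $x\in\R$, this article derives
from the motion of finitely many unsmeared charges the relativistic
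Vlasov--Maxwell system
\begin{subequations}\label{VM}
\begin{align}
0&=\partial_tf+v_1\partial_xf+q\,(E+v\times B)\cdot\nabla_pf,\\
\partial_tE&=\operatorname{curl}B-j,\qquad
\partial_tB=-\operatorname{curl}E,\\
E_1&=\tfrac12\sign*\rho,\qquad B_1=0,\\
(\rho,j)&=\int q\,(1,v)\,f\,dp\,dq
\end{align}
\end{subequations}
on an arbitrary interval $[0,T]$. Here $p$ is the momentum per unit mass,
$\gamma=\sqrt{1+|p|^2}$, and $v=p/\gamma$. The distribution of mass $f$ is
normalized to be a probability measure. Treating the charge-to-mass ratio
$q$ as a variable allows for several species. A point charge in this
geometry is a charged plane in space, called a \emph{sheet}. Sheets are a
classical model of plasmas~\cite{Dawson}, and of thin foils in laser
fields~\cite{Bulanov}.

The mean-field problem asks whether the empirical measure of $N$ charges,
moving in the field that they generate, converges to $f$ as $N\to\infty$.
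For smooth instantaneous forces, Braun and Hepp~\cite{BH} proved convergence
and a central limit theorem, and Dobrushin~\cite{Dob} proved stability in
the Wasserstein distance $W_1$. The electrostatic problem in one dimension
was solved by Trocheris~\cite{Tro}, and again by Hauray~\cite{Hau} through a
weak--strong stability estimate. The recent preprint~\cite{Coulomb} treats
Coulomb particles in three dimensions on a short time interval.

Less is known when the charges interact through waves; see~\cite{Spohn} for
background. The articles~\cite{EKR} and~\cite{Golse} derive regularized
Vlasov equations from extended particles coupled to a scalar field and to
the Maxwell field, respectively. Lazarovici~\cite{Laz} obtains the
unregularized three-dimensional system from rigid charges of radius at least
$N^{-a}$, $a<1/12$, assuming a bound on the charge density. A program for
point charges, based on modified field equations, is described in~\cite{EK}.
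In one space dimension the limit equation is well understood. Glassey and
Schaeffer~\cite{GS} proved global existence of classical solutions with two
momentum variables, and Bostan~\cite{Bos} studied continuous dependence among
solutions with Lipschitz fields. These classes do not contain the empirical
measures. To our knowledge, no Vlasov--Maxwell system with transverse fields
has been derived from unsmeared charges, in any dimension.

Several features separate this problem from the electrostatic one. The force
depends on the past of the other charges, through retarded times that are
themselves unknown. The transverse field jumps at every sheet, and also along
two light fronts that leave its initial position. Each sheet is braked by its
own radiation, so the particle dynamics does not preserve volume. Finally,
the total jump of the field across a strip of width $N^{-1/2}$ is as large as
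the field fluctuations. Thus the jumps contribute to the central limit
theorem at leading order, and the force cannot be expanded pair by pair.

Section~\ref{sec2} poses the $N$-sheet problem and a notion of solution for
Borel measures that contains it. Section~\ref{sec3} compares the fields of
two world lines. It then constructs global, energy conserving solutions of
the $N$-sheet system, and global solutions of~\eqref{VM} for bounded data.
Section~\ref{sec4} contains the main results. Theorem~\ref{stab} is a
Dobrushin estimate, which gives the mean-field limit for every weakly
convergent sequence of initial configurations with uniformly bounded support.
Theorem~\ref{rate} shows that for independent initial data the error in all
trajectories and in the field is $O(N^{-1/2})$ in the supremum norm, with
Gaussian tails. Theorem~\ref{clt} identifies the limit of the rescaled error.

The closest earlier work is~\cite{Hau}. From it we take the antisymmetric
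rule for forces between coinciding charges, and the way of counting pairs
whose order differs in two solutions. The use of the gap between particle
speeds and the speed of light goes back, for~\eqref{VM}, to~\cite{GS}. Planar
symmetry is essential to our proofs. We make no claim about point charges in
three dimensions.

\section{The microscopic model, terminology, and technical tools}\label{sec2}

\subsection{Motivating the notion of solution: The field of one sheet}
Write $p=(p_1,p_\perp)\in\R\times\R^n$. The general planar system has $n=2$.
The case $n=1$, with $E_3=B_2=0$, is the one and one-half dimensional system,
and $n=0$ is electrostatic. Put $z=(x,p,q)\in\R^{n+3}$, and describe the
field by $G=(G^0,G^+,G^-)$, where $G^0=E_1$ and
$G^\pm=(E_2\pm B_3,\,E_3\mp B_2)$. The transverse Maxwell equations become
\begin{equation}\label{transport}
(\partial_t\pm\partial_x)G^\pm=-j_\perp,\qquad G^\pm(0,\cdot)=\Gin^\pm,
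\end{equation}
and $E+v\times B$ becomes
\[
L(p)G=\Bigl(G^0+\tfrac12v_\perp\cdot(G^+-G^-),\;
\tfrac12(1-v_1)G^++\tfrac12(1+v_1)G^-\Bigr).
\]
Note that $|L(p)G|\le3|G|$. We abbreviate
\[
V(z,G)=(v_1,\,qL(p)G,\,0),\qquad
\Gfr(t,x)=\bigl(0,\,\Gin^+(x-t),\,\Gin^-(x+t)\bigr).
\]

Call a Lipschitz curve $Z=(X,P,q)\colon[0,T]\to\R^{n+3}$
\emph{$K$-admissible} if $q$ is constant and, almost everywhere,
\[
|q|,\ |P|,\ |\dot P|\le K,\qquad|\dot X|\le K/\sqrt{1+K^2}.
\]
It is a \emph{world line} if also $\dot X=v_1(P)$. For an admissible curve the
maps $s\mapsto s\mp X(s)$ are increasing and bi-Lipschitz. Define the retarded
times as the Lebesgue measures
\[
\tau^\pm[Z](t,x)=\bigl|\{s\in[0,t]\colon s\mp X(s)<t\mp x\}\bigr|.
\]
If $x$ lies between $X(t)$ and $X(0)\pm t$, then $\tau^\pm$ is the unique
solution of $\tau\mp X(\tau)=t\mp x$. Let $H$ be the Heaviside function with
$H(0)=\frac12$, and set
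\[
J^0(z)=q,\qquad J^\pm(z)=\mp\frac{q\,v_\perp}{1\mp v_1}.
\]
The \emph{field $F[Z]$ of the curve} $Z$ is defined at every $(t,x)$ by
\begin{equation}\label{F}
\begin{aligned}
F^0[Z](t,x)&=q\bigl(H(x-X(t))-\tfrac12\bigr),\\
F^\pm[Z](t,x)&=J^\pm\bigl(Z(\tau^\pm)\bigr)
\bigl(H(x-X(t))-H(x\mp t-X(0))\bigr).
\end{aligned}
\end{equation}
For a world line, integration along light rays shows that $F^\pm[Z]$
solves~\eqref{transport} with zero data and with
$j_\perp=qv_\perp\delta_{X(t)}$. At a jump, \eqref{F} is the mean of the two
one-sided limits. Since
$\gamma\mp p_1=(1+|p_\perp|^2)/(\gamma\pm p_1)\ge|p_\perp|/\gamma$, we have
$|J^\pm|\le|q|\gamma$, as in~\cite{GS}. Hence
\begin{equation}\label{Fbound}
|J(z)|\le2|q|\gamma,\qquad|F[Z](t,x)|\le2|q|\max_{s\le t}\gamma(P(s)).
\end{equation}

\begin{example}
For $t>0$, the field of a sheet of mass $w$ contributes
\[
w\,qL(P)F[Z](t,X(t))=-\frac{wq^2}{2}
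\Bigl(\frac{v_1|v_\perp|^2}{1-v_1^2},\;v_\perp\Bigr)
\]
to its own $\dot P$. This is the radiation reaction of a charged plane. It is
finite, so no renormalization is needed.
\end{example}

\subsection{Posing the problem for sheets and for Borel measures}
\begin{definition}\label{defN}
Let $w_1,\dots,w_N>0$ have sum $1$. World lines $Z_1,\dots,Z_N$ solve the
\emph{$N$-sheet system} if, with $G=\Gfr+\sum_jw_jF[Z_j]$, for almost every $t$
\begin{equation}\label{sheets}
\dot P_i=q_iL(P_i)\Bigl(G(t,X_i)+\sum_jw_j\theta_{ij}(t)J(Z_j)\Bigr),
\end{equation}
where the $\theta_{ij}=-\theta_{ji}$ are measurable and
$|\theta_{ij}|\le\frac12\one\{X_i=X_j\}$.
\end{definition}

The last sum vanishes unless two different sheets occupy the same position.
It lets such sheets feel intermediate values of each other's fields,
compare~\cite{Hau}. With charges of both signs it cannot be omitted.

\begin{example}
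Let $n=0$ and $0<\kappa<1$. Take three sheets of mass $\frac13$ at rest, with
$q=1,-1,\kappa$ at $x=0,0,-1$. They may stay at rest, with
$\theta_{12}=\kappa/2$. If one requires $\theta=0$, then for small times
$X_2=-X_1$ and $\dot P_1=(\kappa-\sign X_1)/6$. Thus
$\gamma(P_1)+(|X_1|-\kappa X_1)/6$ stays equal to $1$. This forces
$X_1=P_1=0$, which contradicts the equation for $P_1$.
\end{example}

\begin{definition}\label{defsol}
Let $\eta$ be a Borel probability measure on the $K$-admissible world lines,
for some $K$. Let $\mu_t$ be the law of $Z(t)$, and put
$G=\Gfr+\int F[Z]\,d\eta(Z)$. Then $\eta$ is a \emph{solution} with data
$(\mu_0,\Gin)$ if, for $\eta$-almost every $Z$ and almost every $t$,
\begin{equation}\label{sol}
\bigl|\dot P-qL(P)G(t,X)\bigr|\le
\tfrac32|q|\int_{\{x'=X(t)\}}|J(z')|\,d\mu_t(z').
\end{equation}
The solution is \emph{regular} if $\Gin$ is Lipschitz and the $x$-marginals of
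all $\mu_t$ have densities bounded by one constant $M$.
\end{definition}

Every solution of~\eqref{sheets} gives a solution $\eta=\sum_iw_i\delta_{Z_i}$.
The same is true if the self-force is deleted from~\eqref{sheets}, so our
limit theorems also cover that convention. If the $x$-marginals have no atoms,
the right side of~\eqref{sol} vanishes and $(\mu_t,G)$ solves~\eqref{VM} in
the sense of distributions. Conversely, the characteristics of a classical
solution of~\eqref{VM}, with compactly supported $f$ and bounded Lipschitz
$\Gin$, form a regular solution. Regularity imposes no smoothness in $p$. It
includes cold plasmas for as long as their density is bounded.

\subsection{Notation, and tools from probability}
\textbf{Standing assumption.} Fix $T>0$ and $R\ge1$. All initial measures are
supported in $\Sigma=\{|z|\le R\}$, and all $\Gin^\pm$ are Borel functions
with $|\Gin^\pm|\le R$.

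Put $I=[-R-T-1,R+T+1]$ and $U=[0,T]\times I$. For curves that start in
$\Sigma$, the field $F[Z](t,\cdot)$ is constant on each of the two closed
half-lines that adjoin $I$. Constants $C$ may depend on $R$, $T$ and the
regular solution under discussion, but never on $N$. We write $\mu_t[x]$ for
the mass that the $x$-marginal of $\mu_t$ gives to the point $x$. Since
solutions of~\eqref{sheets} need not be unique, probabilities and convergence
in law are understood in terms of outer measure, as in~\cite[Chapter~18]{vdV}.

Let $z_1,z_2,\dots$ be independent with law $f_0$, and let
$\mu_0^N=\frac1N\sum_{i\le N}\delta_{z_i}$. We use three standard facts.
\begin{enumerate}
\item[(T1)] Let $\mathcal F$ be a uniformly bounded class of Borel functions.
Suppose that for $0<r<1$ it is covered by at most $Cr^{-4}$ brackets
$\{\varphi\colon l\le\varphi\le u\}$ with $\|u-l\|_{L^2(f_0)}\le r$. Then the
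process $\varphi\mapsto\sqrt N\int\varphi\,d(\mu_0^N-f_0)$ has expected
supremum norm bounded in $N$. It converges in law in
$\ell^\infty(\mathcal F)$ to a centered Gaussian process with the same
covariance, whose paths are continuous for the $L^2(f_0)$ distance
\cite[Theorem~19.5, Corollary~19.35, Lemma~18.15]{vdV}.
\item[(T2)] If changing one argument changes $\delta(z_1,\dots,z_N)$ by at
most $b/N$, then
$\mathbb P(\delta>\mathbb E\delta+bs/\sqrt N)\le e^{-2s^2}$ for
$s\ge0$~\cite{McD}.
\item[(T3)] Bernstein's inequality: for a Borel set $A$ and $u>0$,
\[
\mathbb P\bigl(|\mu_0^N(A)-f_0(A)|>u\bigr)
\le2\exp\bigl(-Nu^2/(2f_0(A)+u)\bigr).
\]
\end{enumerate}

\section{World Lines and Existence of Solutions}\label{sec3}

\subsection{Plan of the argument}
The field $F[Z](t,x)$ is a discontinuous function of $Z$. However, light rays
cross world lines at an angle that is bounded below. Therefore the retarded
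times are Lipschitz in $Z$, and all discontinuities are located at the three
points of
\[
S[Z](t)=\{X(t),\;X(0)-t,\;X(0)+t\}.
\]
When two solutions are compared, only the points of one of them need to be
counted. We choose the regular one. This is why no information on the spacing
of the actual sheets is ever required.

\subsection{Bounds for the Fields of World Lines}
Put $m(t)=(1+R)e^{15R^2t}$, and from now on let $K=15R^2m(T)$.

\begin{lemma}\label{apriori}
Every solution satisfies $|G(t,x)|\le4Rm(t)$, and is concentrated on
$K$-admissible world lines.
\end{lemma}
\begin{proof}
Let $\tilde m(t)<\infty$ be the $\eta$-essential supremum of
$\max_{s\le t}\gamma(P(s))$. By~\eqref{Fbound}, $|G(t,x)|\le4R\tilde m(t)$.
Then~\eqref{sol} gives $|\dot P|\le15R^2\tilde m(t)$. Since
$\tilde m(0)\le1+R$, Gronwall's inequality yields $\tilde m\le m$.
\end{proof}

We also note that
\begin{equation}\label{inv}
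Z(0)\in\Sigma\ \text{ and }\ |\dot P|\le12R^2m
\quad\Longrightarrow\quad\gamma(P(t))\le m(t).
\end{equation}
In particular, all characteristics from $\Sigma$ of a field with $|G|\le4Rm$
are $K$-admissible.

The next lemma turns the distance between two curves into a distance between
crossing times. The same device is used for the characteristics of a nonlocal
conservation law in~\cite{CKW} and, with measure data, in~\cite{GK}.

\begin{lemma}\label{compare}
Let $Z,\tilde Z$ be $(K+1)$-admissible, let
$(t,x),(\tilde t,\tilde x)\in[0,T]\times\R$, and let
\[
r\ge\max_{s\le t}|Z(s)-\tilde Z(s)|+|t-\tilde t|+|x-\tilde x|.
\]
Then $|\tau^\pm[Z](t,x)-\tau^\pm[\tilde Z](\tilde t,\tilde x)|\le Cr$, and
\begin{equation}\label{cmp}
\bigl|F[Z](t,x)-F[\tilde Z](\tilde t,\tilde x)\bigr|+\one\{x=X(t)\}
\le Cr+C\,\one\{\dist(\tilde x,S[\tilde Z](\tilde t))\le r\},
\end{equation}
where $C$ depends only on $K$.
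\end{lemma}
\begin{proof}
Let $\phi(s)=s\mp X(s)-(t\mp x)$, and define $\tilde\phi$ likewise. For
$s\le\min(t,\tilde t)$ we have $|\phi(s)-\tilde\phi(s)|\le r$. So if exactly one
of these two numbers is negative, then $|\tilde\phi(s)|\le r$. Since
$\tilde\phi'\ge c(K)>0$, such $s$ form a set of measure at most $2r/c$. The two
retarded times $\tau,\tilde\tau$ therefore differ by at most $r+2r/c$. Because
$\tau\le t$, it follows that $|Z(\tau)-\tilde Z(\tilde\tau)|\le Cr$. Thus the
bounded factors $q$ and $J^\pm$ in~\eqref{F} differ by at most $Cr$.

Corresponding arguments of $H$ in~\eqref{F} differ by at most $r$. If
$\dist(\tilde x,S[\tilde Z](\tilde t))>r$, they are nonzero and have the same
sign. This proves~\eqref{cmp}.
\end{proof}

If the $x$-marginals of a measure $\eta$ on curves have densities at most $M$,
then
\begin{equation}\label{strip}
\eta\{Z\colon\dist(x,S[Z](t))\le r\}\le6Mr\qquad\text{for all }t,x,r.
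\end{equation}
Integrating~\eqref{cmp} with $\tilde Z=Z$ shows that the field of a regular
solution is Lipschitz in $(t,x)$. Hence its characteristics are unique. We
denote the marginals of a regular solution by $f_t$, its field by $\bar G$,
and its characteristic flow by $\bar Z(t,z)=(\bar X,\bar P,q)$. The solution
is the image of $f_0$ under $z\mapsto\bar Z(\cdot,z)$.

\subsection{Existence of Solutions of the $N$-Sheet System}
\begin{theorem}\label{existN}
Let $\Gin$ be continuous. For all masses $w_i$ and all initial points
$z_i\in\Sigma$, the $N$-sheet system has a solution on $[0,T]$. If
$\Gin\in L^2(\R)$, then every solution conserves the energy
\[
\sum_iw_i\gamma(P_i)+\frac12\int\Bigl(|G^0|^2-\frac{\bar q^{\,2}}4\Bigr)dx
+\frac14\int\bigl(|G^+|^2+|G^-|^2\bigr)dx,\qquad\bar q=\sum_iw_iq_i.
\]
\end{theorem}
\begin{proof}
Let $H_\eps$ be continuous, affine on $[-\eps,\eps]$, and equal to $H$
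elsewhere. Define $G_\eps$ as in Definition~\ref{defN}, with $H_\eps$ in place
of $H$ in~\eqref{F}. Consider the $N$-tuples of $K$-admissible curves with
$Z_i(0)=z_i$ and $|\dot P_i|\le12R^2m$. They form a convex set that is compact
in the uniform norm. On it $|G_\eps|\le4Rm$, by~\eqref{Fbound}
and~\eqref{inv}. So
\[
(Z_i)_i\longmapsto
\Bigl(z_i+\int_0^{\,\cdot}V\bigl(Z_i(s),G_\eps(s,X_i(s))\bigr)\,ds\Bigr)_i
\]
maps this set to itself. The map is continuous by the first assertion of
Lemma~\ref{compare}. Schauder's theorem provides a fixed point $(Z_i^\eps)$.

Along a sequence $\eps\to0$, the $Z_i^\eps$ converge uniformly to world lines
$Z_i$, and $H_\eps(X_i^\eps-X_j^\eps)$ converges weakly-$*$ in
$L^\infty(0,T)$. Write this limit as $H(X_i-X_j)+\theta_{ij}$. Since
$H_\eps-\frac12$ is odd and bounded by $\frac12$, the $\theta_{ij}$ are as in
Definition~\ref{defN}. The terms $H_\eps(X_i^\eps(t)\mp t-X_j(0))$ converge to
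$H(X_i(t)\mp t-X_j(0))$ for all but at most one $t$. All other factors
converge uniformly. Where $\theta_{ij}\ne0$, we have
$\tau^\pm[Z_j](t,X_i(t))=t$. Thus the limit satisfies~\eqref{sheets}.

The second term of the energy equals
$-\frac14\sum_{i,j}w_iw_jq_iq_j|X_i-X_j|$. Its derivative is almost everywhere
$-\sum_iw_iq_iv_{i,1}G^0(t,X_i)$. Along almost every ray $x\mp t=y$, the field
$G^\pm$ is a step function. Each sheet that is crossed adds
$-w_iq_iv_{i,\perp}/(1\mp v_{i,1})$, and the value at a crossing is the mean of
the values before and after. Sum the jumps of $|G^\pm|^2$ and integrate in
$y$, using $|dy|=(1\mp v_{i,1})\,dt$ along the $i$th world line. This gives
\[
\frac d{dt}\int|G^\pm|^2dx=-2\sum_iw_iq_i\,v_{i,\perp}\cdot G^\pm(t,X_i).
\]
Now $\dot\gamma=v\cdot\dot P$ and
$v\cdot L(p)G=v_1G^0+\frac12v_\perp\cdot(G^++G^-)$. So the derivative of the
energy is $\sum_{i,j}w_iw_j\theta_{ij}\,q_iv_i\cdot L(P_i)J(Z_j)$. For almost
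every $t$ with $X_i=X_j$ we have $v_{i,1}=v_{j,1}=:u$, and then
\[
q_iv_i\cdot L(P_i)J(Z_j)
=q_iq_j\,u\Bigl(1-\frac{v_{i,\perp}\cdot v_{j,\perp}}{1-u^2}\Bigr).
\]
This is symmetric in $i,j$, so the sum vanishes.
\end{proof}

\subsection{Existence of Regular Solutions for Large Times}
The following version of the theorem of Glassey and Schaeffer~\cite{GS} is
included for completeness. Consider data of the form
\begin{equation}\label{data}
f_0=g_0(x,p,q)\,dx\,dp\,\nu(dq),
\end{equation}
where $\nu$ is a probability measure and $g_0\ge0$ is bounded and vanishes
outside $\Sigma$. A finitely supported $\nu$ describes finitely many species.

\begin{theorem}\label{existreg}
For $f_0$ as in~\eqref{data} and Lipschitz $\Gin$, there is a regular solution
on $[0,T]$.
\end{theorem}
\begin{proof}
Let $G$ be a Lipschitz field on $[0,T]\times\R$ with $|G|\le4Rm$, and let
$Z_G$ be its flow. Set $\mathcal TG=\Gfr+\int F[Z_G(\cdot,z)]\,df_0(z)$.
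By~\eqref{Fbound} and~\eqref{inv}, $|\mathcal TG|\le4Rm$. The vector field
$V(z,G(t,x))$ is divergence free, so the flow preserves $dx\,dp$ for each $q$.
Hence the $x$-marginals have densities at most
$M=(2K)^{n+1}\sup g_0$. By~\eqref{cmp} and~\eqref{strip}, $\mathcal TG$ is
Lipschitz with a constant $\Lambda$ that does not depend on $G$.

Thus $\mathcal T$ preserves the set of $\Lambda$-Lipschitz fields with
$|G|\le4Rm$, which is complete in the supremum norm. For two such fields,
\eqref{cmp}, \eqref{strip} and Gronwall's inequality give
\[
\|(\mathcal TG-\mathcal T\tilde G)(t)\|_\infty
\le C\sup_{s\le t,\;z\in\Sigma}|Z_G-Z_{\tilde G}|(s,z)
\le C\int_0^t\|(G-\tilde G)(s)\|_\infty\,ds.
\]
So an iterate of $\mathcal T$ is a contraction. The fixed point of
$\mathcal T$ is the field of a regular solution.
\end{proof}

\section{Stability, Rate of Convergence, and Fluctuations}\label{sec4}

\subsection{Stability of Regular Solutions}
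\begin{theorem}\label{stab}
Let $(f_t,\bar G)$ belong to a regular solution with data
$(f_0,\bar G_{\rm in})$. Then every solution, with any data $(\mu_0,\Gin)$,
satisfies for $0\le t\le T$
\[
W_1(\mu_t,f_t)+\|G(t)-\bar G(t)\|_{L^1(I)}
\le C\bigl(W_1(\mu_0,f_0)+\|\Gin-\bar G_{\rm in}\|_{L^1(\R)}\bigr).
\]
The constant depends only on $R$, $T$, $M$ and the Lipschitz constant of
$\bar G_{\rm in}$. Moreover, a regular solution is the only solution with its
data.
\end{theorem}
\begin{proof}
By gluing, there is a coupling $\Pi$ of the two measures on world lines under
which $(Z(0),\bar Z(0))$ is an optimal coupling of $\mu_0$ and $f_0$. Put
\begin{gather*}
d(t)=\max_{s\le t}|Z(s)-\bar Z(s)|,\qquad D(t)=\int d(t)\,d\Pi,\\
u(t,y)=\Pi\{\dist(y,S[\bar Z](t))\le2d(t)\},\qquad
e=|\Gfr-\bar G_{\rm free}|.
\end{gather*}
Changing the order of integration gives
\begin{equation}\label{u}
\int_\R u(t,y)\,dy\le12D(t).
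\end{equation}
Fix $x,y\in\R$ and integrate~\eqref{cmp} with respect to $\Pi$, taking
$\tilde Z=\bar Z$, $(\tilde t,\tilde x)=(t,y)$ and $r=d(t)+|x-y|$. A distance
that is at most $r$ is at most $2d(t)$ or at most $2|x-y|$. By~\eqref{strip},
the second case has measure at most $12M|x-y|$. Therefore
\begin{equation}\label{star}
|G(t,x)-\bar G(t,y)|+\mu_t[x]\le e(t,x)+C\bigl(|x-y|+D(t)+u(t,y)\bigr).
\end{equation}

By Lemma~\ref{apriori}, the right side of~\eqref{sol} is at most
$C\mu_t[X(t)]$. Subtract the two equations of motion and use~\eqref{star} with
$x=X(s)$ and $y=\bar X(s)$. For $\Pi$-almost every pair,
\[
d(t)\le d(0)+C\int_0^t
\bigl(d(s)+D(s)+u(s,\bar X(s))+e(s,X(s))\bigr)\,ds.
\]
The law of $\bar X(s)$ has density at most $M$, so
$\int u(s,\bar X(s))\,d\Pi\le12MD(s)$ by~\eqref{u}. The substitutions
$y=X(s)\mp s$ show that
$\int_0^Te(s,X(s))\,ds\le C\|\Gin-\bar G_{\rm in}\|_{L^1}$. Integrating with
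respect to $\Pi$ and applying Gronwall's inequality, we obtain
\[
D(T)\le C\bigl(W_1(\mu_0,f_0)+\|\Gin-\bar G_{\rm in}\|_{L^1}\bigr).
\]
This gives uniqueness, and it bounds $W_1(\mu_t,f_t)\le D(T)$. For the fields,
integrate~\eqref{star} over $x=y\in I$ and use~\eqref{u}.
\end{proof}

Together with Theorems~\ref{existN} and~\ref{existreg}, this settles the
mean-field problem for~\eqref{VM}.

\begin{corollary}
Let $f_0$ be as in~\eqref{data} and let $\Gin$ be Lipschitz. Suppose that
$\sum_iw_i^N\delta_{z_i^N}$ converges weakly to $f_0$, with $z_i^N\in\Sigma$.
Then the $N$-sheet systems with these data have solutions. For any choice of
them, the empirical measures converge in $W_1$, and the fields converge in
$L^1(I)$, to the unique solution of~\eqref{VM} with data $(f_0,\Gin)$,
uniformly on $[0,T]$.
\end{corollary}

\begin{example}
Theorem~\ref{stab} fails if the bound on the density is simply dropped. Let
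$n=0$, and start two sheets with $w=\frac12$ and $q=1$ at rest at the origin.
They may stay there, or they may separate with $P=\pm t/4$. Such splitting is
known from the electrostatic theory~\cite{MMZ,Hau}.
\end{example}

\subsection{The Optimal Rate for Independent Data}
For the rest of the article fix a regular solution with data $(f_0,\Gin)$. The
sheets have masses $1/N$, initial points $z_i\in\Sigma$, and the same $\Gin$.
Their field is denoted by $G^N$. We first show that well-spread approximate
solutions are uniformly close to all exact ones.

\begin{lemma}\label{approx}
Let $\hat Z_1,\dots,\hat Z_N$ be $(K+1)$-admissible with $\hat Z_i(0)=z_i$,
and put $\hat G=\Gfr+\frac1N\sum_iF[\hat Z_i]$. Suppose that
\begin{enumerate}
\item[(a)] $|\frac d{dt}\hat Z_i-V(\hat Z_i,\hat G(t,\hat X_i))|\le\delta$ for
all $i$ and almost all $t$, and
\item[(b)] $\frac1N\#\{i\colon\hat X_i(t)\in A\}\le2(M+1)|A|+\delta$ for all
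$t$ and all intervals $A$.
\end{enumerate}
Then every solution of the $N$-sheet system satisfies
\[
\max_i\sup_{[0,T]}|Z_i-\hat Z_i|+\sup_{[0,T]\times\R}|G^N-\hat G|\le C\delta.
\]
\end{lemma}
\begin{proof}
Let $d(t)=\max_i\max_{s\le t}|Z_i(s)-\hat Z_i(s)|$. If $|x-y|\le d(t)$,
then~\eqref{cmp} with $r=2d(t)$, and (b) at the times $t$ and $0$, give
\[
|G^N(t,x)-\hat G(t,y)|+\mu_t[x]\le C(d(t)+\delta).
\]
Take $x=X_i(t)$ and $y=\hat X_i(t)$. With~\eqref{sol} and (a) this yields
$d(t)\le C\int_0^t(d+\delta)\,ds$, and so $d(T)\le C\delta$. Then take $x=y$.
\end{proof}

\begin{theorem}\label{rate}
Let the $z_i$ be independent with law $f_0$. For all $N$ and $s\ge0$, with
probability at least $1-e^{-s^2}$, every solution of the $N$-sheet system
satisfies
\[
\max_i\sup_{t\le T}|Z_i(t)-\bar Z(t,z_i)|
+\sup_{[0,T]\times\R}|G^N-\bar G|\le\frac{C(1+s)}{\sqrt N}.
\]
\end{theorem}
\begin{proof}
Let $\mathcal F$ consist of the components of the functions
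\[
z\mapsto F[\bar Z(\cdot,z)](t,x)\quad\text{and}\quad
z\mapsto H(x-\bar X(t,z)),\qquad(t,x)\in U,
\]
on $\Sigma$. Allowing all $x\in\R$ adds no new functions. Put
$\delta_N=\sup_{\varphi\in\mathcal F}|\int\varphi\,d(\mu_0^N-f_0)|$. As a
supremum of a Borel function over a compact parameter set, $\delta_N$ is
universally measurable.

Take $\hat Z_i=\bar Z(\cdot,z_i)$ in Lemma~\ref{approx}. Then
$|\hat G-\bar G|\le C\delta_N$, so (a) holds with $\delta=C\delta_N$. So does
(b), because $\one_{[a,b]}(y)\le H(b+h-y)-H(a-h-y)$ for every $h>0$. Hence the
left side of the assertion is at most $C\delta_N$.

For $0<r<1$ choose $O(r^{-2})$ points $(t_k,x_k)$ such that every $(t,x)\in U$
satisfies $|t-t_k|+|x-x_k|\le r$ for some $k$. By Lemma~\ref{compare} and its
proof, the functions with these two indices differ by at most
\[
Cr+C\,\one\{\dist(x_k,S[\bar Z(\cdot,z)](t_k))\le r\}.
\]
By~\eqref{strip}, this has $L^2(f_0)$ norm at most $C\sqrt r$. Thus (T1)
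applies and $\mathbb E\delta_N\le C/\sqrt N$. The tail bound follows from (T2).
\end{proof}

\begin{remark}
The rate cannot be improved unless $q=0$ almost surely. Indeed, $E_1(0,x)$ is
the mean of the independent variables $\frac12q_i\sign(x-x_i)$, which have
positive variance for some $x$.
\end{remark}

\subsection{The Central Limit Theorem}
In this subsection $f_0$ is as in~\eqref{data} with $g_0$ continuous, and
$\Gin$ is Lipschitz and $C^1$. Define on $U$
\[
Y_N(t,x)=\sqrt N\int F[\bar Z(\cdot,z)](t,x)\,d(\mu_0^N-f_0)(z).
\]
The last proof shows that the integrand depends continuously on $(t,x)$ in
$L^2(f_0)$. By (T1), $Y_N$ converges in law in $\ell^\infty(U)$ to a centered
Gaussian field $Y$ with continuous paths. Its covariance is that of
$F[\bar Z(\cdot,z)]$ under $f_0$. It remains to find the response of the
plasma to $Y_N$.

We have $f_t=g(t,\cdot)\,dx\,dp\,\nu(dq)$, where $g(t,\bar Z(t,z))=g_0(z)$ is
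continuous. For a bounded Borel function $\psi$ on $[0,T]\times\Sigma$ put
\[
\varrho[\psi](t,x)=\int\psi\bigl(t,\bar Z(t,\cdot)^{-1}(x,p,q)\bigr)\,
g(t,x,p,q)\,dp\,\nu(dq).
\]
This is the density of the image of $\psi(t,\cdot)f_0$ under
$\bar X(t,\cdot)$. It satisfies $|\varrho[\psi]|\le M\sup|\psi|$, and it is
uniformly continuous if $\psi$ is continuous.

\begin{definition}
Let $\eps=\eps_N\to0$. Probability measures $\lambda_N$ on $\Sigma$ are
\emph{equidistributed at scale $\eps$} if they converge weakly to $f_0$, and if
for every continuous $\psi$ and every constant $a$
\begin{equation}\label{equi}
\frac1\eps\int\psi(t,z)\bigl(H(x+\eps a-\bar X(t,z))-H(x-\bar X(t,z))\bigr)\,
d\lambda_N(z)\longrightarrow\varrho[a\psi](t,x)
\end{equation}
uniformly on $[0,T]\times\R$.
\end{definition}

The constant sequence $\lambda_N=f_0$ has this property at every scale, since
the left side is then $\eps^{-1}\int_x^{x+\eps a}\varrho[\psi](t,y)\,dy$.

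The limit~\eqref{equi} extends to continuous functions $a=a(t,z)$. To see
this, assume $\psi\ge0$. Take a finite continuous partition of unity
$(\omega_k)$ and constants $a_k$ with $|a-a_k|\le h$ on the support of
$\omega_k$. Since $H$ is monotone, the left side of~\eqref{equi} lies between
two expressions that converge uniformly to
$\sum_k(a_k\pm h)\varrho[\omega_k\psi]=\varrho[a\psi]+O(h)$. Now let $h\to0$.

\begin{lemma}\label{typical}
There are sets $B_N\subseteq\Sigma^N$, of probability tending to $1$, such
that the empirical measures of any sequence of configurations in $B_N$ are
equidistributed at scale $N^{-1/2}$.
\end{lemma}
\begin{proof}
Let $B_N$ be the set on which
\[
|(\mu_0^N-f_0)(Q)|\le N^{-1/3},\qquad
\bigl|(\mu_0^N-f_0)\bigl(Q\cap\{\bar X(t,\cdot)\in A\}\bigr)\bigr|\le N^{-2/3}
\]
for all dyadic cubes $Q$ with side in $[1/N,1]$, all $t$, and all intervals
$A$ with $|A|\le N^{-1/2}\log N$. Since $|\partial_t\bar X|\le1$, each set
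$\{\bar X(t,\cdot)\in A\}$ lies between two sets of the same kind whose time and
endpoints belong to $N^{-1}\mathbb Z$, and whose $f_0$-measures differ by
$O(1/N)$. So it suffices to control polynomially many sets, with half the
tolerance. By (T3), each of them fails with probability at most
$2\exp(-cN^{1/6}/\log N)$. Hence $\mathbb P(B_N)\to1$.

The first inequality gives weak convergence. For~\eqref{equi}, fix $h>0$ and
approximate $\psi(t,\cdot)$ within $h$, for all $t$, by functions that are
constant on the cubes of one fixed dyadic partition. Up to its sign, the
difference of the two Heaviside functions is the mean of the indicators of two
intervals of length $|a|\eps$. Therefore the left sides of~\eqref{equi} for
$\mu_0^N$ and for $f_0$ differ by at most $2M|a|h+C_hN^{-1/6}$.
\end{proof}

Let $\zeta=(\xi,\pi,0)$ be a bounded Borel displacement of $(X,P,q)$, defined
on $[0,T]\times\Sigma$. With $J^\pm$ and $v_1$ evaluated along $\bar Z$, put
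\begin{gather*}
\chi^\pm=H(x-\bar X(t,z))-H(x\mp t-\bar X(0,z)),\qquad
\bar\tau^\pm=\tau^\pm[\bar Z(\cdot,z)](t,x),\\
b^\pm(s,z)=\Bigl[\nabla_pJ^\pm\Bigl(\pi\pm
\frac{\xi\,\partial_t\bar P}{1\mp v_1}\Bigr)\Bigr](s,z).
\end{gather*}
Define the field $\mathcal D\zeta$ on $U$ by
\begin{equation}\label{D}
\begin{aligned}
(\mathcal D\zeta)^0(t,x)&=-\varrho[q\xi](t,x),\\
(\mathcal D\zeta)^\pm(t,x)&=-\varrho[J^\pm\xi](t,x)
+\varrho[J^\pm\xi](0,x\mp t)+\int b^\pm(\bar\tau^\pm,z)\,\chi^\pm\,df_0(z).
\end{aligned}
\end{equation}
The terms with $\varrho$ come from the jumps that are moved across $x$.

\begin{lemma}\label{variation}
Let $\lambda_N$ be equidistributed at scale $\eps$. Let $\zeta$ be continuous,
and Lipschitz in $t$ uniformly in $z$. Then $\mathcal D\zeta$ is continuous,
and uniformly on $U$
\[
\frac1\eps\int\bigl(F[(\bar Z+\eps\zeta)(\cdot,z)]-F[\bar Z(\cdot,z)]\bigr)\,
d\lambda_N(z)\longrightarrow\mathcal D\zeta.
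\]
\end{lemma}
\begin{proof}
For small $\eps$ the curves $\hat Z=\bar Z+\eps\zeta$ are $(K+1)$-admissible.
The assertion for $F^0$ is~\eqref{equi} with $\psi=q$ and $a=-\xi$. For
$F^\pm$, drop the superscripts, mark the quantities that belong to $\hat Z$ by
a hat, and put $\alpha=J(\bar Z(\bar\tau))$. Then
\[
F[\hat Z]-F[\bar Z]=\hat\alpha\,(\hat\chi-\chi)+(\hat\alpha-\alpha)\,\chi,
\qquad|\hat\tau-\bar\tau|+|\hat\alpha-\alpha|=O(\eps),
\]
by Lemma~\ref{compare}. Consider the two strips of labels $z$
\[
|x-\bar X(t,z)|\le\eps\sup|\xi|\qquad\text{and}\qquad
|x\mp t-\bar X(0,z)|\le\eps\sup|\xi|.
\]
They have $\lambda_N$-measure $O(\eps)$, by~\eqref{equi} with $\psi=1$.

The function $\hat\chi-\chi$ is a sum of two differences of Heaviside
functions, one supported in each strip. By Lemma~\ref{compare},
$\bar\tau=t+O(\eps)$ in the first strip and $\bar\tau=O(\eps)$ in the second.
So we may replace $\hat\alpha$ by $J(\bar Z(t,z))$ in the first difference and
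by $J(z)$ in the second, at the cost of $O(\eps^2)$ in the integral.
Now~\eqref{equi} with $a=-\xi$, at the points $(t,x)$ and $(0,x\mp t)$,
produces the two terms with $\varrho$ in~\eqref{D}.

The strips contribute $O(\eps^2)$ to the integral of $(\hat\alpha-\alpha)\chi$.
If $z$ is outside the strips and $\chi\ne0$, the ray crosses both curves, so
$\hat\tau\mp\hat X(\hat\tau)=\bar\tau\mp\bar X(\bar\tau)$. Since $\zeta$ and
$\partial_t\bar Z$ are uniformly continuous, this gives, uniformly,
\[
\hat\tau-\bar\tau=\pm\frac{\eps\,\xi}{1\mp v_1}(\bar\tau,z)+o(\eps),\qquad
\hat\alpha-\alpha=\eps\,b(\bar\tau,z)+o(\eps).
\]
The function $b(\bar\tau,z)\chi$ of $(t,x,z)$ is bounded, and it is continuous
wherever $x\notin S[\bar Z(\cdot,z)](t)$. For fixed $(t,x)$ the exceptional $z$
form an $f_0$-null set. Hence, whenever $(t_N,x_N)\to(t,x)$, its integral
against $\delta_{(t_N,x_N)}\otimes\lambda_N$ converges to its integral against
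$\delta_{(t,x)}\otimes f_0$. The same holds with $f_0$ in place of
$\lambda_N$. This proves continuity of the last term in~\eqref{D}, and uniform
convergence on the compact set $U$.
\end{proof}

Translating a curve in $x$ translates its field. Thus Lemma~\ref{variation},
with $\lambda_N=f_0$ and $\zeta=(\pm1,0,0)$, shows that $\partial_x\bar G$
exists and is continuous on $U$. Let $\mathcal A(t,z)$ be the derivative of
$z'\mapsto V(z',\bar G(t,x'))$ at $z'=\bar Z(t,z)$. For a bounded Borel field
$\Gamma$ on $U$, let $\zeta=\zeta[\Gamma]$ solve
\begin{equation}\label{lin}
\partial_t\zeta=\mathcal A\zeta
+\bigl(0,\;qL(\bar P)\Gamma(t,\bar X),\;0\bigr),\qquad\zeta(0,z)=0,
\end{equation}
and put $\mathcal K\Gamma=\mathcal D\zeta[\Gamma]$. If $\|\cdot\|_t$ is the
supremum norm on $[0,t]\times I$, then
$\|\mathcal K\Gamma\|_t\le C\int_0^t\|\Gamma\|_s\,ds$. So
$({\rm Id}-\mathcal K)^{-1}=\sum_{k\ge0}\mathcal K^k$ is a bounded operator on
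bounded Borel fields. By Lemma~\ref{variation} it preserves continuity.

\begin{theorem}\label{clt}
Let the $z_i$ be independent with law $f_0$, and put
$\Gamma_N=({\rm Id}-\mathcal K)^{-1}Y_N$. The supremum, over all solutions of
the $N$-sheet system, of
\begin{equation}\label{error}
\sup_U\bigl|\sqrt N(G^N-\bar G)-\Gamma_N\bigr|
+\max_i\sup_{t\le T}
\bigl|\sqrt N\bigl(Z_i(t)-\bar Z(t,z_i)\bigr)-\zeta[\Gamma_N](t,z_i)\bigr|
\end{equation}
tends to zero in probability. In particular, for any choice of solutions,
$\sqrt N(G^N-\bar G)$ converges in law in $\ell^\infty(U)$ to the continuous
centered Gaussian field $({\rm Id}-\mathcal K)^{-1}Y$.
\end{theorem}
\begin{proof}
Let $\eps=N^{-1/2}$. First consider deterministic configurations in $B_N$,
along a sequence of values of $N$, for which $Y_N$ converges uniformly to a
continuous field $Y_*$. We claim that~\eqref{error} tends to zero. Put
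\[
\Gamma=({\rm Id}-\mathcal K)^{-1}Y_*,\qquad\zeta=\zeta[\Gamma],\qquad
\hat Z_i=(\bar Z+\eps\zeta)(\cdot,z_i).
\]
By Lemmas~\ref{typical} and~\ref{variation}, uniformly on $U$,
\[
\hat G=\bar G+\eps Y_N+\eps\mathcal K\Gamma+o(\eps)
=\bar G+\eps\Gamma+o(\eps).
\]
Since $\partial_x\bar G$ and $\Gamma$ are uniformly continuous, Taylor's
formula and~\eqref{lin} show that hypothesis (a) of Lemma~\ref{approx} holds
with $\delta=o(\eps)$.

To check (b), fix $h>0$ and $b\ge0$, and let $A=[x,x+\eps b]$. Then
\[
\one_A(\hat X)\le H\bigl(x+\eps(b+h-\xi)-\bar X\bigr)
-H\bigl(x+\eps(-h-\xi)-\bar X\bigr).
\]
By~\eqref{equi} with $\psi=1$, the fraction of the $\hat X_i(t)$ that lie in
$A$ is at most $\eps M(b+2h)+o(\eps)$, uniformly in $t$ and $x$. Use this for
the finitely many $b\in h\mathbb Z\cap[0,1+h]$. Since $h$ is arbitrary, the
fraction is at most $M|A|+o(\eps)$, uniformly over all intervals with
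$|A|\le\eps$. A longer interval is covered by at most $2|A|/\eps$ intervals of
length $\eps$, so for large $N$ its fraction is at most $2(M+1)|A|$. Thus (b)
also holds with $\delta=o(\eps)$.

Lemma~\ref{approx} now gives $Z_i=\hat Z_i+o(\eps)$ and
$G^N=\bar G+\eps\Gamma+o(\eps)$, uniformly over all solutions. Since
$\Gamma_N\to\Gamma$ and $\zeta[\Gamma_N]\to\zeta$ uniformly, the claim follows.

Now fix $h>0$, and choose a compact set $\mathcal C$ of continuous fields with
$\mathbb P(Y\in\mathcal C)>1-h$. By the portmanteau theorem there are $r_N\to0$
such that the sets
\[
A_N=B_N\cap\{\dist(Y_N,\mathcal C)<r_N\}
\]
have probability at least $1-2h$ for large $N$. Every sequence of
configurations in $A_N$ has a subsequence along which $Y_N$ converges to an
element of $\mathcal C$. By the claim, \eqref{error} tends to zero uniformly on
$A_N$. As $h$ was arbitrary, it tends to zero in probability. The last
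assertion follows from the continuous mapping theorem.
\end{proof}

\begin{remark}
The field $Y_N$ is the fluctuation produced by independent sheets on the
mean-field trajectories, and $({\rm Id}-\mathcal K)^{-1}$ adds the linear
response of the plasma. Theorem~\ref{clt} is thus a rigorous form, away from
equilibrium, of Rostoker's superposition of dressed test
particles~\cite{Ros}.
\end{remark}

\section{Conclusion and outlook}
For the Vlasov--Maxwell system with planar symmetry we obtained the three
classical parts of mean-field theory: stability in the Wasserstein distance,
propagation of chaos at the optimal rate, and Gaussian fluctuations. The
microscopic model uses Maxwell's equations with no smoothing, includes
radiation reaction, and conserves energy.

The proofs rely on two properties of the field of a sheet. It is bounded, and
it does not depend on the acceleration of its source. The field of a point
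charge in three dimensions has neither property, and that problem remains
open. Within planar symmetry, it would be interesting to follow cold plasmas
past wave breaking, where the density becomes unbounded, and to determine the
corrections of order $1/N$, at which the self-force enters.

\end{document}
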